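# Holes and Patterns in Diffusion Limited Aggregation

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Diffusion Limited Aggregation (DLA) was proposed by Witten and Sander [9] in 1981 as a model of growth governed by diffusion. A cluster in $\mathbf Z^d$ grows one site at a time: a random walk arrives from far away, and the first site at which it is adjacent to the cluster becomes occupied. Write $A_n$ for the cluster after $n$ arrivals. Rigorous results about $A_n$ are scarce. Kesten [5, 6] bounded its radius by a multiple of $n^{2/(d+1)}$, up to a logarithmic factor when $d=3$. It is still open whether the radius divided by $n^{1/d}$ tends to infinity.

Two earlier works concern the fine structure of the cluster. Eberz-Wagner [2] proved that in the plane the number of holes of $A_n$ almost surely tends to infinity. (A hole is a finite component of the complement.) Her construction produces one hole, with probability bounded below, while the cluster grows by a factor of about seven, and so yields on the order of $\log n$ holes. Recently Dembo and Junge [1] proved, by an energy method and for all $d\ge2$, that $A_n$ has on the order of $n$ boundary edges. They also showed that the probability that the limiting cluster occupies at least a fraction $\rho$ of a large cube $B$, yet has proportionally few boundary edges there, is at most $\exp(-c\rho^2|B|)$. These results do not produce holes.

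We will show that in every dimension $d\ge2$ the number of holes is of order $n$, outside an event of exponentially small probability. Both the order $n$ and the exponential speed are best possible. The same holds for every local pattern that DLA can form away from its seed, while any other pattern occurs only a bounded number of times. The copies are spread throughout the cluster. In particular, we obtain the above results of [1] with holes in place of boundary edges and with $\rho$ in place of $\rho^2$. We also find holes of diverging size. We do not prove that the number of holes divided by $n$ converges.

Statements of this type are called pattern theorems. The first is Kesten's theorem for self-avoiding walks [4]. Madras [8] proved one for lattice animals, and van der Hofstad and Kager [3] for clusters of random fields. In those models a local change of the configuration has a bounded cost. In DLA, moving one particle may move all later ones.

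As in [2], we steer a few walks into prescribed positions. The difficulty is that the rest of the cluster may screen the building site before the work is finished. However, the rest of the cluster cannot react to the steered particles until some other walk passes by. If walks are released at Poisson times, then the number of steered particles at a site, given everything observed so far, has a truncated Poisson law. Hence a site with a fair chance of receiving one walk has a fair chance of receiving any fixed number of steered walks in a row. We apply this at order $n$ sites simultaneously.

## 2 Holes and Patterns

### 2.1 Description of the Model and Statement of Results

Let $d\ge2$. We write $|x|$ for the $\ell^1$ norm, $\|x\|$ for the maximum norm and $\operatorname{dist}$ for the $\ell^1$ distance. For $b\subset\mathbf Z^d$ put
$$b^{(r)}=\{x:\operatorname{dist}(x,b)\le r\},\qquad \bar b=b^{(1)},\qquad \partial b=\bar b\setminus b,\qquad B(z,r)=\{z\}^{(r)}.$$
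We call $\bar b$ the closure of $b$. The harmonic measure $\mu_b$ of a finite set $b$ is the limit, as $|y|\to\infty$, of the hitting distribution of $b$ for simple random walk started at $y$ and conditioned to hit $b$ [7, Propositions 6.5.4 and 6.6.1]. DLA starts from a finite nonempty set $A_0=a$ and evolves by
$$P(A_{n+1}=A_n\cup\{x\}\mid A_0,\dots,A_n)=\mu_{\partial A_n}(x).$$
Let $A_\infty=\bigcup_nA_n$, and let $H(b)$ be the number of holes of $b$. No walk can enter a hole, so a hole of $A_n$ is a hole of all later clusters. The positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $d$.

**Theorem 2.1.1.** *There are $c,C$ such that for every finite nonempty $a\subset\mathbf Z^d$ and every $n\ge|a|$,*
$$(2d)^{-2n}\le P\big(H(A_n)<H(a)+cn\mid A_0=a\big)\le Ce^{-cn}.$$

**Corollary 2.1.1.** *For every finite nonempty initial set, with probability 1,*
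$$c\le\liminf_{n\to\infty}H(A_n)/n\le\limsup_{n\to\infty}H(A_n)/n\le1 .$$

A *pattern* is a pair $(W,Q)$ of finite sets with $\emptyset\ne Q\subset W$. It *occurs* in $b$ at $x$ if $b\cap(x+W)=x+Q$. The occurrence is *contained in* a set if its *window* $x+W$ is. It is *sealed* if every vacant site of the window lies in a hole of $b$. A sealed occurrence in $A_n$ persists forever.

Let $W^\square$ be the smallest lattice box containing $W$. Call the pattern *proper* if, for $A_0=\{0\}$, it has positive probability of occurring in some $A_n$ at some $x$ with $0\notin x+W^\square$. For example, a fully occupied cube of any size is proper. In the next three theorems $A_0=\{0\}$.

**Theorem 2.1.2.**
*1) With probability 1, a pattern which is not proper occurs at most $|W^\square|$ times in each $A_n$.*

*2) For a proper pattern there are $c,C$, depending on the pattern, such that*
$$P(A_n\text{ has fewer than }cn\text{ sealed occurrences})\le Ce^{-cn}.$$

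**Theorem 2.1.3.** *For a proper pattern there are $c,C$, depending on the pattern, such that the following hold for all $n\le\infty$.*

*1) Let $x\in\mathbf Z^d$ and $m\ge1$. With probability at least $1-Ce^{-cm}$, for every connected $b\subset A_n$ with $x\in b$ and $|b|=m$, the set $b^{(C)}$ contains at least $cm$ sealed occurrences in $A_n$.*

*2) Let $0<\rho\le1$ and let $B$ be a cube of side at least $C/\rho$. The probability that $|A_n\cap B|\ge\rho|B|$ while $B$ contains fewer than $c|A_n\cap B|$ sealed occurrences in $A_n$ is at most $Ce^{-c\rho|B|}$.*

Let $H_s(b)$ be the number of holes of $b$ which are cubes of side $2s-1$.

**Theorem 2.1.4.** *There is $C$ such that, with $\kappa_s=\exp(-Cs^{d-1}\log(2s))$,*
$$P(H_s(A_n)<\kappa_sn)\le\kappa_s^{-1}e^{-\kappa_sn}\qquad\text{for all }s,n\ge1 .$$
*With probability 1, for all large $n$, the cluster $A_n$ has at least $\sqrt n$ cubic holes of each odd side up to $c(\log n/\log\log n)^{1/(d-1)}$.*

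### 2.2 Outline

If $I_s$ is a cube of side $2s-1$, call $(\bar I_s,\partial I_s)$ the *$s$-th cube pattern*. Its occurrences correspond exactly to the holes counted by $H_s$. Given a pattern, let $N_n(b)$ be the number of its sealed occurrences in $A_n$ which are contained in $b$ and use no site of $a$. The theorems rest on one estimate.

**Lemma 2.2.1.** *For every proper pattern and every cube pattern there are $\kappa\in(0,1)$ and $w\in\mathbf N$ such that, for every finite nonempty initial set $a$, every $U\subset\mathbf Z^d$ and all integers $m,n\ge1$,*
$$P\Big(|(A_n\setminus a)\cap U|\ge m,\ \ |A_n\cap U^{(w)}|\le2m,\ \ N_n(U^{(w)})<\kappa m\Big)\le\kappa^{-1}e^{-\kappa m}. \tag{2.1}$$
*For the $s$-th cube pattern one may take $\kappa=\kappa_s$.*

Section 2.3 shows that the pattern can be grown and sealed within a half-space. Section 2.4 attaches this construction to an arbitrary cluster. Section 2.5 contains the Poisson argument, and Section 2.6 proves the lemma. The theorems are deduced in Section 2.7.

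We will use the following realization of the process. Given $a$ and $n$, let $\Delta$ be an $\ell^1$ sphere which surrounds $a^{(n)}$ at distance greater than $R+1$, where $R$ is the constant of Proposition 2.4.1. *Walkers* are released at the times of a Poisson process of rate 1. They are independent simple random walks with initial law $\mu_\Delta$, and each carries an independent variable $\xi$, uniform on $(0,1)$.

A walker runs instantaneously until it first meets $\bar A$, where $A$ is the current cluster. There it stops, and its site is added to $A$. If it never meets $\bar A$, nothing is added. A walker which stops is a *particle*. By the strong Markov property at the hitting time of $\Delta$, the first $n$ particles produce $A_1,\dots,A_n$ with the law of DLA. Let $\sigma$ be the release time of the $n$-th particle.

### 2.3 Construction of Plans

An *escape path* of a site $x$ from a finite set $b$ is an infinite self-avoiding path which starts at $x$ and meets $\bar b$ exactly in $x$. If such a path exists, then $x\in\partial b$. For a lattice unit vector $e$ let $\Pi_e=\{y:y\cdot e\ge1\}$.

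A *plan* of length $l$ in direction $e$ is a sequence $x_1,\dots,x_l$ such that, with $b_i=\{0,x_1,\dots,x_i\}$, each $x_i$ has an escape path from $b_{i-1}$ lying in $\Pi_e$. The plan *realizes* a pattern if $b_l$ has an occurrence contained in $\Pi_e$. It *seals* the pattern if this occurrence is sealed.

Let $X_M=\{y\in\Pi_e:\|y\|\le M\}$. The plan has *size* $M$ and *cost* $J$ if, for every $i$, we have $\|x_i\|\le M-2$ and there is a path in $X_M$ from $Me$ to $x_i$ which meets $\bar b_{i-1}$ only in $x_i$ and satisfies
$$\sum_{y\text{ on the path}}\frac1{\operatorname{dist}(y,b_{i-1})}\le J .$$
Every plan has size $M$, with some finite cost, for all large $M$. Indeed, follow the escape path until it reaches $\{y\in\Pi_e:\|y\|=M\}$, and then move within this connected set to $Me$.

In the plane, the growth that produced a pattern may have wound around the seed, and so may the walks. We undo the winding by passing to a cyclic cover of the lattice, which we lay out in a half-space.

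**Proposition 2.3.1.** *Every proper pattern is realized by a plan in some direction.*

**Proof.** A box which misses the origin lies in some $\Pi_e$. After applying a lattice symmetry and translating the pattern, we may therefore assume the following. We have $W\subset\Pi_{e_2}$, and there are sites $y_0=0,y_1,\dots,y_n$ with $\{y_0,\dots,y_n\}\cap W=Q$ such that each $y_i$, $i\ge1$, has an escape path from $\{y_0,\dots,y_{i-1}\}$. For each $i\ge1$ choose an earlier neighbor of $y_i$ as its *parent*.

Choose $L$ so that $W$ and all $y_i$ lie in $[-L+2,L-3]^d$, and put $\Lambda=[-L,L-1]^d$. Let $\eta_i$ be a shortest path in $\Lambda$ from $y_i$ to $(L-1)e_2$ which meets the closure of $\{y_0,\dots,y_{i-1}\}$ only in $y_i$. It exists because the surface of $\Lambda$ is connected. By minimality, only its second site is adjacent to $y_i$.

*The cover.* Write sites as $(s,h,v)$ with $v\in\mathbf Z^{d-2}$, and call $h$ the height. The involution $\iota(s,h,v)=(-1-s,-1-h,v)$ exchanges the halves $h\ge0$ and $h\le-1$ of $\Lambda$. For $j\in\mathbf Z$ we define a *block* $\mathcal D_j$ and a map $\pi$ on it. The block consists of the sites $((2L+2)j+s,h,v)$ with $v\in[-L,L-1]^{d-2}$ and $(s,h)$ in one of the two ranges below, and
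$$\pi\big((2L+2)j+s,h,v\big)=\begin{cases}\iota^j(s,h,v),&0\le h\le L-1,\quad -L\le s\le L-1,\\ \iota^j([s]_h,0,v),&-L\le h\le-1,\quad -L-1\le s\le L.\end{cases}$$
Here $[s]_h$ is the point of $[-L-1-h,\,L+h]$ nearest to $s$. Let $\mathcal D=\bigcup_j\mathcal D_j$.

The part $h\ge0$ of each block is mapped isomorphically onto a half of $\Lambda$, and the halves alternate with $j$. A nonempty set $\mathcal D_j\cap\pi^{-1}(y)$ is a *cell over* $y$. Each site of height $h\ge1$ is a cell by itself. For $0\le r\le L-1$, the cell of $\mathcal D_j$ over $\iota^j(r,0,v)$ runs down the column $s=r$ from height $0$ to height $r-L$, and then along that row to $s=L$. The cell over $\iota^j(-1-r,0,v)$ is its mirror image and ends at $s=-L-1$. Thus cells are finite and connected. Moreover:

(a) Adjacent sites of $\mathcal D$ have equal or adjacent images.

(b) If $y,y'$ are neighbors in $\Lambda$, each cell over $y$ is adjacent to exactly one cell over $y'$.

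Within a block, (a) follows from the formula for $\pi$. The only edges between blocks join $s=L$ in $\mathcal D_j$ to $s=-L-1$ in $\mathcal D_{j+1}$, at a height $r-L$ with $0\le r\le L-1$. Their endpoints lie over the neighbors $\iota^j(r,0,v)$ and $\iota^j(r,-1,v)$. This proves (a). It also proves (b) for $y,y'$ in different halves, since each bent cell reaches exactly one side of its block. For $y,y'$ in the same half, the required cell is the one in the same block.

*The plan.* Form a family of cells as follows. Start with the cells $\{y\}\subset\mathcal D_0$ for $y\in Q$. Whenever the family contains a cell over $y_i$ with $i\ge1$, include its *parent cell*, the adjacent cell over the parent of $y_i$. The family is finite, since the indices decrease. A cell over $0$ lies in an even block $\mathcal D_j$ and contains $o_j=((2L+2)j,-L,0)$.

We construct a plan in direction $e_2$, using $(0,-L-3,0)$ as its origin. First occupy a long segment of the line $\{h=-L-2,\ v=0\}$, working outward from its middle. Then, for each cell over $0$ in the family, occupy $o_j-e_2$ and $o_j$, and call that cell *treated*. All these sites escape straight up. The only sites of $\mathcal D$ adjacent to occupied sites outside $\mathcal D$ are the occupied $o_j$.

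We treat the remaining cells in increasing order of the index $i$. We maintain that each treated cell contains an occupied site, and that all occupied sites of $\mathcal D$ lie in treated cells. In particular, all occupied sites have height at most $L-3$.

Let $\Gamma$ be the next cell, lying over $y_i$, and let $\Gamma'$ be its parent cell. By (b), $\eta_i$ lifts to a chain of adjacent cells $\Gamma,\Gamma_1,\dots,\Gamma_t$, where $\Gamma_t$ is a single site of height $L-1$. Let $\gamma$ be a path which starts next to $\Gamma$, runs through $\Gamma_1\cup\dots\cup\Gamma_t$ to that site, and continues straight up.

We claim that $\gamma$ avoids the closure of the occupied set. The occupied sites of $\mathcal D$ lie over $y_0,\dots,y_i$. By (a) and the choice of $\eta_i$, the only possible contact is between $\Gamma_1$ and an occupied site over $y_i$. By (b) that site would belong to $\Gamma$, which is still empty. This proves the claim.

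Extend $\gamma$ backward through $\Gamma\cup\Gamma'$ to an occupied site of $\Gamma'$, and erase loops. The last site of this path in the closure of the occupied set lies in $\Gamma\cup\Gamma'$ and has an escape path. Occupy it. If it lies in $\Gamma'$, the claim remains valid and we repeat the step. Since $\Gamma'$ is finite, a site of $\Gamma$ is eventually occupied, and then $\Gamma$ is treated.

At the end every site of $Q$ is occupied. No site of $W\setminus Q$ is occupied, since $\pi$ is the identity on $W$. ∎

**Proposition 2.3.2.** *For every proper pattern there are $l,M,J$ such that in each of the $2d$ directions the pattern is sealed by a plan of length $l$, size $M$ and cost $J$. For the $s$-th cube pattern this holds with $l\le Cs^{d-1}$, $M=5s$ and $J\le C\log(2s)$.*

**Proof.** *Turning.* Suppose that $x_1,\dots,x_l$ realizes the pattern in direction $e$, and let $e'\perp e$. Choose a size $M$ so large that $X_M$ contains the window, and put $o=(M+1)e'+e$. Then
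$$e',\,2e',\dots,(M+1)e',\ o,\ o+x_1,\dots,o+x_l$$
realizes the pattern in direction $e'$. The first $M+1$ sites escape along $e'$, and $o$ escapes along $e$. The site $o+x_i$ escapes through $o+X_M$ to $o+Me$ and then along $e$. This path lies in $\Pi_{e'}\cap\{y\cdot e\ge2\}$, so it is not adjacent to the initial segment. At most two turns give every direction.

*Sealing.* Write $y=y'+he$ with $y'\perp e$, and consider the box $\{\|y'\|\le s,\ 1\le h\le2s+1\}$. Take $s$ so large that its interior contains the given plan and window, both shifted by $2e$. Occupy sites in the following order.

1. The floor $h=1$, in order of increasing $|y'|$. These sites escape along $e$.
2. The site $2e$, which escapes along $e$, and then the shifted plan, whose escape paths lie in $h\ge3$.
3. The side walls, in order of increasing $h$. Each site escapes along the outward normal of a wall containing it.
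4. The rest of the roof, in order of decreasing $\|y'\|$. These sites escape along $e$.

The result is a plan which seals the pattern. Any plan can be lengthened by replacing it with $e,e+x_1,\dots,e+x_l$. So the $2d$ plans can be given a common length, and then a common size and cost.

*Cubes.* For the $s$-th cube pattern omit step 2. The interior of the box is then a hole of side $2s-1$, and $l\le Cs^{d-1}$. Follow each escape ray until $\|y\|=5s$. Its $j$-th site after the start has distance at least $j$ from the occupied set. From there $5se$ is reached within $\{y\in\Pi_e:\|y\|=5s\}$ in at most $Cs$ steps, all at distance at least $2s$ from the occupied set. Hence $J\le C\log(2s)$. ∎

### 2.4 Placing a Plan next to the Cluster

Fix a pattern together with plans as in Proposition 2.3.2.

**Proposition 2.4.1.** *Let $R=3d^2M$, $K=l+dM$ and $q=\frac12R^{-C}e^{-CJ}$, with $C$ sufficiently large. Let $V$ be finite and $R\le\operatorname{dist}(z,V)\le2R$. There are distinct sites $u_1,\dots,u_K\notin V$, depending only on $z$ and $V\cap B(z,2R)$, with the following properties.*

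*1) The closure of $\{u_1,\dots,u_K\}$ lies in $B(z,2R)\cap V^{(R-1)}$.*

*2) For each $i$, with probability at least $2q$ a walk from $z$ first meets the closure of $V\cup\{u_1,\dots,u_{i-1}\}$ at $u_i$, without having left $B(z,2R)$.*

*3) Any set which agrees with $V\cup\{u_1,\dots,u_K\}$ on $B(z,2R)$ has a sealed occurrence, contained in $B(z,2R)$, whose occupied sites are among the $u_i$.*

**Proof.** Let $r=\operatorname{dist}(z,V)$. By a fixed rule choose $x\in V$ with $|x-z|=r$ and a unit vector $e$ with $(z-x)\cdot e\ge R/d=3dM$. Translate so that $x=0$. Let $g_0=0,g_1,\dots,g_r=z$ be a shortest path with $g_t=te$ for $t\le3dM$. Using the plan in direction $e$, put $o=dMe$ and
$$(u_1,\dots,u_K)=(e,2e,\dots,o,\ o+x_1,\dots,o+x_l).$$
If $y=y'+he\in o+X_M$ with $y'\perp e$, then $dM+1\le h\le3dM$ and $|y'|\le(d-1)M$. Therefore
$$|y-z|\le r-h+|y'|\le r-M-1 . \tag{2.2}$$
So all $u_i$ lie in $B(z,r-1)$. Since also $|u_i|\le2dM$, we get 1). The window and the holes of $b_l$ lie in $X_M$, and $o+X_M$ misses $V$ by (2.2). This gives 3).

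For 2), let $E$ be the union of $\{u_1,\dots,u_{i-1}\}$ and the complement of $B(z,r-1)$, so that $V\subset E$. Let $\varphi(y)$ be the probability that a walk from $y$ first meets $\bar E$ at $u_i$. It suffices to show that $\varphi(z)\ge2q$.

The difference estimate [7, Theorem 6.3.8] states that a nonnegative function which is harmonic in a ball of large radius $t$ about $y$ changes by at most $C/t$ times its value at $y$ along any edge at $y$. Our $\varphi$ is harmonic off $\bar E$. Hence
$$\varphi(\tilde y)\le\Big(1+\frac C{\operatorname{dist}(y,E)}\Big)\varphi(y)\qquad\text{if }y\notin\bar E,\ |\tilde y-y|=1.$$
(At bounded distance from $E$, use $\varphi(\tilde y)\le2d\varphi(y)$.) Since $\varphi(u_i)=1$, we only need a path from $z$ to $u_i$ which meets $\bar E$ only at its end and along which $\sum1/\operatorname{dist}(y,E)\le C(\log R+J)$.

If $i\le dM$, take $g_r,\dots,g_i$. Here $\operatorname{dist}(g_t,E)\ge t-i+1$.

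If $u_i=o+x_j$, follow $g$ from $z$ to $o+Me$, and then the shifted path from the definition of cost. On the first part, $\operatorname{dist}(g_t,E)$ is at least $t-2dM$ for $t>3dM$, and at least $t-(d+1)M+2$ for $t\le3dM$. This part contributes at most $C\log R$. On the second part, (2.2) and the bound $\operatorname{dist}(y,o+b_{j-1})\le dM$ give
$$\operatorname{dist}(y,E)\ge\min\{M+1,\operatorname{dist}(y,o+b_{j-1})\}\ge\operatorname{dist}(y,o+b_{j-1})/d .$$
So this part avoids $\bar E$ until its end and contributes at most $dJ$. ∎

### 2.5 Recorded and Unrecorded Particles

Fix a set $G\subset\mathbf Z^d$ whose points, called *gates*, are at distance more than $4R$ from each other. The *yards* $B(z,2R)$, $z\in G$, are disjoint. The following bookkeeping does not alter the dynamics.

We keep a *recorded cluster* $V\subset A$, initially $V=a$. A gate $z$ is *open* if $R\le\operatorname{dist}(z,V)\le2R$, and then its yard is called open too. At each open gate a *trial* is running. It has a *count* $k_z\in\{0,\dots,K-1\}$ and a *clock* $\lambda_z$, both starting from $0$, and it has the sites $u_1(z),\dots,u_K(z)$ of Proposition 2.4.1. At all times we will have
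$$A=V\cup\bigcup_{z\text{ open}}\{u_1(z),\dots,u_{k_z}(z)\}. \tag{2.3}$$
In particular, $V\subset A\subset\bar A\subset V^{(R-1)}$. Put
$$F=\bar V\cup\bigcup_{z\text{ open}}\Big(\{z\}\cup\overline{\{u_1(z),\dots,u_K(z)\}}\Big).$$
This set contains $\bar A$ and is determined by $V$. A walker is a *candidate* at an open gate $z$ if it first meets $F$ at $z$. The probability $\nu_z$ of this depends on $V$ but not on the counts. The clock $\lambda_z$ increases at rate $\nu_z$.

For a candidate at $z$, consider the event in Proposition 2.4.1(2) with $i=k_z+1$, and let $p\ge2q$ be its probability. The candidate is *obedient* if its continuation from $z$ realizes this event and $\xi\le q/p$. It then stops at $u_{k_z+1}(z)$. Thus, whatever the counts are, a walker is obedient at $z$ with probability exactly $q\nu_z$. A candidate which is not obedient is a *refusal*. Every candidate with $\xi>1/2$ is a refusal.

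The rules for updating are as follows.

(i) An obedient walker at $z$ increases $k_z$ by one. If $k_z$ reaches $K$, the trial ends in *success* and its $K$ sites are added to $V$.

(ii) Any other walker ends the trials in all open yards which it visits, its stopping site included. For each such yard, $u_1(z),\dots,u_{k_z}(z)$ are added to $V$. The stopping site, if there is one, is also added to $V$.

Successes and walkers of type (ii) are the *recorded events*. After each of them a new trial starts at every open gate which has none. The set $V$ changes within an open yard only when the trial there ends. So the gate stays open and the sites $u_i(z)$ stay fixed during a trial, and (2.3) is preserved.

Let $0=\tau_0<\tau_1<\dots$, where $\tau_j$ is the time of the $j$-th recorded event. For a success we record its time and gate. For a walker of type (ii) we record its time, the open yards it visits, their counts, its stopping site if any, and whether it is a refusal. Let $\mathcal G_j$ be generated by the first $j$ records. These determine $V$ and all clocks at time $\tau_j$. Define
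$$f_k(\lambda)=e^{-q\lambda}\frac{(q\lambda)^k}{k!},\qquad\Psi=\sum_{k<K}f_k,\qquad\Phi=-\log\Psi .$$

**Proposition 2.5.1.** *Given $\mathcal G_j$, the counts of the trials running just after $\tau_j$ are independent, and $k_z=k$ with probability $f_k(\lambda_z)/\Psi(\lambda_z)$ for $0\le k<K$.*

**Proof.** This is clear for $j=0$. Assume it for $j$, and let $\lambda_z,\nu_z$ denote the values just after $\tau_j$. Until $\tau_{j+1}$, obedient walkers at the open gates arrive as Poisson processes of rates $q\nu_z$, and the other walkers arrive at rate $\nu_*=1-q\sum_z\nu_z$. These processes are independent of each other and of the counts at $\tau_j$. By convolution of Poisson laws, for any values $k_z<K$,
$$P\big(\tau_{j+1}>\tau_j+t,\text{ the counts at }\tau_j+t\text{ are }(k_z)\ \big|\ \mathcal G_j\big)=e^{-\nu_*t}\prod_{z\text{ open}}\frac{f_{k_z}(\lambda_z+\nu_zt)}{\Psi(\lambda_z)}. \tag{2.4}$$
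The joint density of the next record and of the counts just before it is (2.4) times the rate at which that record is produced. We claim that this rate involves only the counts of the trials which the record ends.

For a success at $z$ the rate is $q\nu_z\mathbf 1_{\{k_z=K-1\}}$. Now consider a record of type (ii), and two vectors of counts which agree in the visited yards. By Proposition 2.4.1(1), the closures of the two corresponding clusters differ only inside the unvisited yards. Also, the obedience of a candidate at $z$ involves no count other than $k_z$. Hence the same pairs (path, $\xi$) produce the record in both cases. This proves the claim.

Given the new record, the counts of the continuing trials therefore keep the product form in (2.4). New trials have $k_z=\lambda_z=0$, which agrees with the assertion. ∎

Let $S_t$, $Y_t$ and $T_t$ be the numbers of successes, of refusals, and of trials started, up to and including time $t$. The next proposition shows that many refusals in few trials force many successes.

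**Proposition 2.5.2.** *Let $0<\delta\le1$ and $\theta=(qδ)^K/(12\,K!)$. For every $u>0$,*
$$P\big(\theta(Y_t-2\delta T_t)-S_t\ge u\text{ for some }t\big)\le e^{-u}.$$

**Proof.** We have $\Phi'=qf_{K-1}/\Psi$. Put
$$\alpha(t)=\sum_z\nu_z\Phi'(\lambda_z+\nu_zt),\qquad\beta=(1-q)\sum_z\nu_z,\qquad\gamma=1-\sum_z\nu_z .$$
Sum (2.4) over the counts. Given $\mathcal G_j$, the next recorded event occurs at $\tau_j+t$ and is a success, a refusal, or neither, with respective densities $\alpha(t)$, $\beta$, $\gamma$ times $\exp(-\int_0^t(\alpha+\beta+\gamma))$. Define
$$\mathcal M_j=e^{\theta Y_{\tau_j}}\,2^{-S_{\tau_j}}\exp\Big(-\sum\big[(e^\theta-1)(1-q)\lambda-\tfrac12\Phi(\lambda)\big]\Big).$$
The sum is over all trials started by time $\tau_j$, and $\lambda$ is the current or final value of the trial's clock. With $\chi=\alpha/2+e^\theta\beta+\gamma$ we get
$$E(\mathcal M_{j+1}/\mathcal M_j\mid\mathcal G_j)=\int_0^\infty\chi(t)\,e^{-\int_0^t\chi}\,dt\le1 .$$
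Thus $\mathcal M_j$ is a nonnegative supermartingale with $\mathcal M_0=1$.

The ratio $f_{K-1}/\Psi$ is nondecreasing, so $\Phi$ is convex. Also $\Phi(0)=0$ and
$$\Phi(\delta)\ge1-\Psi(\delta)\ge f_K(\delta)\ge4\theta .$$
Hence $\Phi(\lambda)\ge4\theta\lambda$ for $\lambda\ge\delta$. Since $e^\theta-1\le2\theta$, each square bracket in $\mathcal M_j$ is at most $0$ if $\lambda\ge\delta$, and at most $2\theta\delta$ otherwise. It follows that
$$\log\mathcal M_j\ge\theta(Y_{\tau_j}-2\delta T_{\tau_j})-S_{\tau_j}.$$
The processes $S,Y,T$ change only at the times $\tau_j$, so the maximal inequality completes the proof. ∎

### 2.6 Choice of the Gates and Proof of Lemma 2.2.1

By the local central limit theorem [7, Section 2.1], a walk visits any given site within distance $4R$ of its start, during its first $16R^2$ steps, with probability at least $p_0=cR^{-d}$. Put
$$D=2(16R^2+1)\lceil6/p_0\rceil,\qquad w=2RD+16R^2 .$$
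Fix $U,m,n$. A position of a walker, up to and including its stopping position, is *close* if it lies in $U^{(2RD)}$ and within distance $4R$ of the cluster present at the walker's release. Let $Z$ be the number of close positions, counted with multiplicity, of all walkers released up to time $\sigma$.

**Proposition 2.6.1.** $\ P\big(|A_n\cap U^{(w)}|\le2m,\ Z>Dm/2\big)\le e^{-m}$.

**Proof.** Read the walkers in order. An *attempt* begins at the first close position not covered by an earlier attempt. It covers this position and the next $16R^2$ positions of the same walker, or fewer if the walker stops. Given the past, the walker stops during the attempt with probability at least $p_0$, and in that case it adds a site of $U^{(w)}$.

On the event in question, more than $\lceil6/p_0\rceil m$ attempts are made by time $\sigma$, and at most $2m$ of them add a site. By the exponential Markov inequality, this has probability at most $e^{2m}(1-p_0/2)^{6m/p_0}\le e^{-m}$. ∎

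**Proposition 2.6.2.** *Suppose that one of the first $n$ particles stops in $U$ and has at most $D$ close positions. Let $A$ be the cluster at its release. Then the particle visits a site $z\in U^{(2R(D-1))}$ with $\operatorname{dist}(z,A)=R$, and it visits no site of $B(z,2R)\cap A^{(R)}$ before its first visit to $z$.*

**Proof.** Let $z_0$ be the stopping site. Given $z_j$, let $z_{j+1}$ be a site of $B(z_j,2R)\cap A^{(R)}$ visited before the first visit to $z_j$, if there is one. These sites are distinct, and $z_j\in U^{(2Rj)}$. If $z_D$ were defined, there would be $D+1$ close positions. So the sequence ends at some $z=z_j$ with $j<D$. The particle starts outside $A^{(R)}$, so its first visit to $z$ is preceded by a neighbor of $z$. This neighbor is not in $A^{(R)}$, and hence $\operatorname{dist}(z,A)=R$. ∎

**Proof of Lemma 2.2.1.** We choose the gates at random. Independently of everything else, mark each site of $U^{(2R(D-1))}$ with probability
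$$\varepsilon=\frac1{2D\,|B(0,5R)|}.$$
Let $G$ consist of the marked sites which have no other marked site within distance $5R$. All yards lie in $U^{(2RD)}$, and an open yard contains a site of $V$. Hence every position in an open yard is close. Put
$$\delta=\frac\varepsilon{64D},\qquad\theta=\frac{(q\delta)^K}{12\,K!},\qquad\kappa=\frac{\theta\varepsilon}{64}.$$
Let $\mathcal E$ be the intersection of the event in (2.1) with $\{Z\le Dm/2\}$. It depends only on the paths of the walkers. We estimate $S_\sigma$, $T_\sigma$ and $Y_\sigma$ on $\mathcal E$.

*Successes.* By Proposition 2.4.1(3), each success creates a sealed occurrence contained in $U^{(w)}$ whose occupied sites were added during that trial. Different successes give different occurrences. Thus
$$S_\sigma\le N_n(U^{(w)})<\kappa m. \tag{2.5}$$

*Trials.* The yard of any gate which has been open by time $\sigma$ contains a site of $A_n\cap U^{(w)}$, so there are at most $2m$ such gates. Every trial which has ended was ended by a walker with a close position in its yard, and different trials give different close positions. Thus
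$$T_\sigma\le2m+Z\le Dm. \tag{2.6}$$

*Refusals.* Fix paths in $\mathcal E$. Among the first $m$ particles which stop in $U$, at least $m/2$ have at most $D$ close positions. To each of these assign a site $z$ as in Proposition 2.6.2. Call the particle *good* if its variable $\xi$ exceeds $1/2$, the site $z$ is marked, and no other site within distance $5R$ of any of its close positions is marked. This has conditional probability at least
$$\tfrac12\varepsilon\big(1-\varepsilon D|B(0,5R)|\big)=\varepsilon/4 .$$
The number of good particles is at most $m$ and has conditional mean at least $\varepsilon m/8$. It is therefore at least $\varepsilon m/16$ with conditional probability at least $\varepsilon/16$.

We claim that a good particle is a refusal. Its site $z$ is one of its close positions, so $z\in G$. The gate $z$ is open at its release, because $\operatorname{dist}(z,A)=R$ and $V\subset A\subset V^{(R-1)}$. The particle visits no other open yard, since that would put another marked site within distance $2R$ of a close position. Before reaching $z$ it does not meet $\bar V\subset\bar A$. By Propositions 2.4.1(1) and 2.6.2, it does not meet the closure of $\{u_1(z),\dots,u_K(z)\}$ before then either. So it is a candidate at $z$ with $\xi>1/2$, which proves the claim.

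Consequently, with probability at least $(\varepsilon/16)P(\mathcal E)$ we have (2.5), (2.6) and $Y_\sigma\ge\varepsilon m/16$. Together these give
$$\theta(Y_\sigma-2\delta T_\sigma)-S_\sigma\ge\theta\varepsilon m/32-\kappa m=\kappa m .$$
The marks are independent of the walkers, so Proposition 2.5.2 applies conditionally on them. It yields $(\varepsilon/16)P(\mathcal E)\le e^{-\kappa m}$. By Proposition 2.6.1, the probability in (2.1) is at most
$$e^{-m}+16\varepsilon^{-1}e^{-\kappa m}\le\kappa^{-1}e^{-\kappa m}.$$

Finally, $\varepsilon,\delta\ge R^{-C}$ and $K\le|B(0,2R)|$, so $\kappa\ge(q/R)^{CK}$. For the $s$-th cube pattern we have $R\le Cs$, $K\le Cs^{d-1}$ and $q\ge(2s)^{-C}$. Hence $\kappa\ge\kappa_s$ if the constant in $\kappa_s$ is large enough. The inequality (2.1) remains true when $\kappa$ is decreased. ∎

### 2.7 Completion of the Proof of the Theorems

**Proof of Theorem 2.1.1.** Apply Lemma 2.2.1 to the first cube pattern, with $U=\mathbf Z^d$ and $m=n$. The first two conditions in (2.1) hold because $n\ge|a|$. The holes counted by $N_n(\mathbf Z^d)$ are not holes of $a$, and the holes of $a$ persist. So $H(A_n)\ge H(a)+N_n(\mathbf Z^d)$, which gives the upper bound.

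For the lower bound we show that, for any cluster $A$, the next particle creates no hole with probability at least $(2d)^{-2}$. Stop the walk when it first reaches a site $z$ with $\operatorname{dist}(z,A)=3$, and translate so that $z=0$. Take $x\in A$ with $|x|=3$. If $x=3e$ for a unit vector $e$, let $x'=2e$. Otherwise let $x'$ be a neighbor of $x$ which has $|x'|=2$ and two nonzero coordinates. With probability at least $(2d)^{-2}$ the walk goes to $x'$ in two steps and stops there. Conditioning the walk to hit $\partial A$ preserves this bound.

A vacant neighbor $y$ of $x'$ either has $|y|=1$, or has $|y|=3$ and at least two nonzero coordinates. In the second case $y$ has a neighbor in $B(0,2)\setminus\{x'\}$. This set is vacant and connected. Thus all vacant neighbors of $x'$ remain connected to each other when $x'$ is occupied, and no hole is created. It follows that $P(H(A_n)=H(a))\ge(2d)^{-2n}$. ∎

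**Proof of Corollary 2.1.1.** The lower bound follows from the Borel–Cantelli lemma. Each hole is joined to $A_n$ by at least $2d$ edges, and at most $2d|A_n|$ edges leave $A_n$. Hence $H(A_n)\le|a|+n$. ∎

**Proof of Theorems 2.1.2 and 2.1.4.** A pattern which is not proper almost surely occurs only at points of $-W^\square$. The two probability estimates are Lemma 2.2.1 with $U=\mathbf Z^d$ and $m=n$. If $c$ is small and $n$ is large, then $\kappa_s\ge n^{-1/2}$ for all $s\le c(\log n/\log\log n)^{1/(d-1)}$. A union bound over these $s$ and the Borel–Cantelli lemma give the last assertion of Theorem 2.1.4. ∎

**Proof of Theorem 2.1.3.** If $U$ is finite, the event in (2.1) for $n=\infty$ implies the same event for all large finite $n$, because sealed occurrences persist. By Fatou's lemma, (2.1) therefore holds for $n=\infty$ as well.

1) We may assume $m\ge4$. Choose $L$ with $3^{2d/L}\le e^{\kappa/2}$, and partition $\mathbf Z^d$ into cubes of side $L$. A connected set $b\ni x$ with $m$ sites is covered by a path in $b$ which starts at $x$ and has length less than $2m$. Take the cubes containing the path at times $0,L,2L,\dots$, and let $U$ be the $L$-neighborhood of their union. Then $b\subset U\subset b^{((d+1)L)}$. Each cube has at most $3^d$ possible successors, so $U$ belongs to a deterministic family of at most $e^{\kappa m/2}$ sets.

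Suppose that $b\subset A_n$, and put $m_j=|A_n\cap U^{(jw)}|$. Then
$$m\le m_j\le m\big(2(d+1)L+2jw+1\big)^d .$$
The factor on the right is polynomial in $j$. So there is $j_0$, depending only on the pattern, such that $m_{j+1}\le\frac32m_j$ for some $j<j_0$. For this $j$, the set $U^{(jw)}$ and the integer $m'=m_j-1$ satisfy the first two conditions in (2.1). Hence, outside an event of probability at most
$$j_0\,e^{\kappa m/2}\sum_{m'\ge m-1}\kappa^{-1}e^{-\kappa m'}\le Ce^{-\kappa m/2},$$
for every such $b$ the set $b^{((d+1)L+j_0w)}$ contains at least $\kappa(m-1)$ sealed occurrences.

2) Let $B$ have side $r\ge6dw/\rho$, and let $U$ be the concentric cube of side $r-2w$. Then $U^{(w)}\subset B$ and $|B\setminus U|+1\le3dwr^{d-1}\le\rho|B|/2$. If $|A_n\cap B|\ge\rho|B|$, then $m=|(A_n\setminus\{0\})\cap U|$ satisfies $2m\ge|A_n\cap B|$. Summing (2.1) over $m\ge\rho|B|/2$ completes the proof. ∎

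## Glossary

- $b^{(r)}$, $\bar b$: the $r$-neighborhood and the closure of $b$ (Section 2.1).
- $H$, $H_s$: the number of holes, and of cubic holes of side $2s-1$ (Section 2.1).
- $N_n(b)$: the number of sealed occurrences contained in $b$ which use no initial site (Section 2.2).
- $\sigma$: the release time of the $n$-th particle (Section 2.2).
- $l$, $M$, $J$: the length, size and cost of a plan (Section 2.3).
- $R$, $K$, $q$: half the radius of a yard, the number of particles needed for a success, and the probability that a candidate is obedient (Sections 2.4, 2.5).
- $V$, $G$: the recorded cluster and the set of gates (Section 2.5).
- $k_z$, $\lambda_z$, $\nu_z$: the count, the clock and the rate of candidates at the gate $z$ (Section 2.5).
- $S_t$, $Y_t$, $T_t$: the numbers of successes, refusals and trials (Section 2.5).
- $Z$: the number of close positions (Section 2.6).

## Bibliography

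[1] A. Dembo and M. Junge. Diffusion-limited aggregation: boundary, vacancies, and shape exclusion. arXiv:2610.37625, 2026.

[2] D. M. Eberz-Wagner. *Discrete Growth Models*. Ph.D. thesis, University of Washington, 1999. arXiv:math/9908030.

[3] R. van der Hofstad and W. Kager. Pattern theorems, ratio limit theorems and Gumbel maximal clusters for random fields. arXiv:0705.4534, 2007.

[4] H. Kesten. On the number of self-avoiding walks. *J. Math. Phys.*, 4:960–969, 1963.

[5] H. Kesten. How long are the arms in DLA? *J. Phys. A*, 20:L29–L33, 1987.

[6] H. Kesten. Upper bounds for the growth rate of DLA. *Physica A*, 168:529–535, 1990.

[7] G. F. Lawler and V. Limic. *Random Walk: A Modern Introduction*. Cambridge University Press, 2010.

[8] N. Madras. A pattern theorem for lattice clusters. *Ann. Comb.*, 3:357–384, 1999.

[9] T. A. Witten and L. M. Sander. Diffusion-limited aggregation, a kinetic critical phenomenon. *Phys. Rev. Lett.*, 47:1400–1403, 1981.
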